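\documentclass[onecolumn,amsmath,amssymb,pra]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Long-range string order from quantum fluctuations in a dipolar ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dipolar particles on a triangular ladder have been predicted to form two
floating solids that differ in how fast a string correlation decays. We prove
a sharper distinction for the microscopic Hamiltonian, keeping the full
$1/r^3$ tail. At every sufficiently low density $\rho$, strong hopping along
the legs produces true long-range string order, a gap for unpaired defects,
and soft modes at momentum $\pi(1+\rho)$. This holds up to an explicit
strength of the rung hopping. Without leg hopping the order is absent at every
irrational density, and for a soft blockade it remains absent at weak leg
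hopping. We also show that ordinary density correlations distinguish the two
liquids in their free-fermion limits.
\end{abstract}

\maketitle

\section{Introduction}

A one-dimensional quantum liquid can carry a discrete order that becomes
visible only after its particles have been numbered from left to right
\cite{Kruis2004}. Such order is measured by a string operator, and it
underlies several gapless topological phases
\cite{Kestner2011,Thorngren2021}. Establishing it for a given Hamiltonian is
difficult, because there is no spectral gap on which to base perturbation
theory. In this article, we prove that repulsive dipoles on a triangular
ladder have long-range string order throughout a range of hoppings and
densities, including incommensurate densities.

Dipoles on a lattice form a staircase of crystals \cite{Bak1982}, which
hopping melts into floating solids \cite{Burnell2009,Weimer2010,Zhang2025}.
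For the triangular ladder, Weimer \cite{Weimer2014} predicted two of them: a
liquid FS1 of single dislocation defects and a liquid FS2 of defect pairs.
Using a truncated defect model, numerics and Luttinger liquid theory, he
argued that a string correlation decays algebraically in FS1 and exponentially
in FS2, while local correlations are the same. Long-range zigzag string order
was predicted for continuum dipolar gases by Ruhman \emph{et al.}
\cite{Ruhman2012}, and related order has been found numerically on ladders
\cite{Gammelmark2013,Korbmacher2024}. Most recently, Sohal, Bernien and
Verresen \cite{Sohal2026} obtained it in a square ladder with a
nearest-neighbor blockade. Their model is solvable at zero rung hopping, and
they treat finite rung hopping by perturbative arguments and numerics. On the
rigorous side, Yin and Lucas \cite{Yin2026} proved symmetry breaking in
gapless magnets close to a classical model with macroscopic energy barriers.
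Neither starting point is available here. The dipolar ladder has no known
solution even at zero rung hopping, and its classical energy does not penalize
single defects relative to pairs.

We work directly with the microscopic Hamiltonian. We first show that leg
hopping reverses the sign of the energy of a single defect. A contour argument
then gives long-range string order in FS2. For FS1, we prove a correlation
inequality that survives weak next-nearest-neighbor hopping, and use it to
exclude the order. Finally, we identify a signature of FS2 in the density
structure factor.

\section{Hamiltonian description}

We consider an even number $N$ of hard-core bosons on a ladder of equilateral
triangles. Numbering the sites along the zigzag gives a ring of $L$ sites,
with
\begin{equation}
H=-\sum_{s=1,2}t_s\sum_i\big(c_i^\dagger c_{i+s}+\mathrm{H.c.}\big)
+\sum_{i<i'}\big[V(i'-i)+V(L-i'+i)\big]\hat n_i\hat n_{i'} .
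\label{eq:H}
\end{equation}
Here $t_1>0$ is the rung hopping and $t_2\ge0$ is the leg hopping. The
interaction is $V(r)=C/r^3$ for even $r$ and $V(r)=C/(r^2+3)^{3/2}$ for odd
$r$. We implement the dipole blockade by excluding the distances $r\le3$, so
particles cannot pass each other. The mean spacing $q=L/N=1/\rho$ need not be
an integer. The energy scale of a defect is
\begin{equation}
J=C/q^5 .
\end{equation}

The function $V$ is strictly convex on $r\ge4$. For odd $r$ this follows from
$V(r+1)+V(r-1)>2C/r^3$, and $r=6$ is checked directly. For even $r\ge8$ and
$y=4/r^2$, the binomial series gives
$[V(r+1)+V(r-1)]/2V(r)\ge(1+y)^{-3/2}[1+\frac{15}{8}y(1+y)^{-2}]>1$.

Let $x_j$ be the position of particle $j$, with $x_{j+N}=x_j+L$, and let
$d_j=x_{j+1}-x_j$ be the spacings. If $T_j$ moves particle $j$ by one site,
then $H=-K+\Phi$ with
\begin{equation}
K=\sum_j\sum_{s=\pm1,\pm2}t_{|s|}T_j^s,\qquad
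\Phi=\sum_I v_{|I|}(r_I)+\Gamma\sum_j(4-d_j)_+ .
\label{eq:Hlab}
\end{equation}
The sum runs over the cyclic intervals $I$ of $1,\dots,N-1$ consecutive
spacings, $r_I=\sum_{j\in I}d_j$, and $z_+=\max(z,0)$. We set $v_n(r)=V(r)$
for $r\ge4n$, and continue $v_n$ to all integers as a strictly convex function
whose slope $h_n(r)=v_n(r)-v_n(r+1)$ is at most $C/2n^4$. This slope lies
between two absolute positive multiples of $C\max(r,4n)^{-4}$.

Equation~(\ref{eq:H}) is the case $\Gamma=\infty$. We also allow any finite
$\Gamma\ge0$, for which the spacings range over all integers, and call this a
soft blockade. On functions of the spacings, $H$ has a unique positive ground
state $\psi$, with energy $E(L)$ at fixed $N$. For $\Gamma=\infty$ it is the
ground state of Eq.~(\ref{eq:H}).

We call an even spacing a \emph{kink}. It joins two particles on the same leg.
In a crystal of odd period, a single defect is a kink and a pair defect is
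not. Define
\begin{equation}
\sigma_j=(-1)^{x_j-j},\qquad M=\frac1N\sum_{j=1}^N\sigma_j .
\end{equation}
The product $\sigma_j\sigma_k$ is the parity of the number of kinks between
two particles. On the lattice it is measured by the string operator
\begin{equation}
O(i,i')=\hat n_i\prod_{i<l<i'}(2\hat n_l-1)\,\hat n_{i'},
\label{eq:string}
\end{equation}
and $M^2=N^{-2}[N+2\sum_{i<i'}O(i,i')]$. This is the lattice form of the
zigzag string of Ref.~\cite{Ruhman2012}. The string of Ref.~\cite{Weimer2014}
gives each single defect a phase $2\pi/q$, whereas this one gives it a phase
$\pi$. We prove the following two statements.

\medskip\noindent\textbf{Theorem 1 (FS2).}
\emph{There is an absolute constant $t_*\ge1$ such that, for each $t^*>t_*$,
there is a $q_0$ with the following property. Let $N\ge q\ge q_0$,
$t_*\le t_2/J\le t^*$, $\theta=2t_1/J<1$ and $0\le\Gamma\le\infty$. For even
$L$ and all $j,k$,}
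\begin{equation}
\av{\sigma_j\sigma_k}\ge1-\frac{\theta^2}{2e(1-\theta^2)^2},
\label{eq:LRO}
\end{equation}
\emph{and for odd $L$,}
\begin{equation}
E(L)-\tfrac12[E(L+1)+E(L-1)]\ge4J\sqrt{1-\theta}.
\label{eq:gap}
\end{equation}
\emph{For even $L$, $t_1\le0.4J$ and every integer $m$, the Hamiltonian
(\ref{eq:H}) has an eigenstate with momentum $m\pi(1+\rho)$ and excitation
energy at most $c\,t_2(1+m^2)/N$.}

\medskip\noindent\textbf{Theorem 2 (FS1).}
\emph{Fix $C,t_1>0$. Suppose either that $t_2=0$ and $0\le\Gamma\le\infty$, or
that $\Gamma<\infty$ and $3t_2(\Gamma+C)\le t_1^2$. Let $N,L\to\infty$ through
even values with $L/N\to q>4$, where $q$ is not a ratio of two odd integers.
Then $\av{M^2}\to0$.}
\medskip

Here and below, $c$ denotes positive absolute constants. The bound
(\ref{eq:LRO}) exceeds $0.95$ for $t_1\le0.2J$ and $0.09$ for $t_1\le0.4J$, at
all distances. Theorem~2 covers every irrational density. The densities it
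excludes include those of the zigzag crystals of odd period.

\section{Energy of single defects}
\label{sec:energy}

For even $r$ near $q$, we have $V(r+1)+V(r-1)-2V(r)\approx12J-9J$. Replacing
two kinks by the spacings $r\pm1$ thus gains $9J$ from the ladder geometry,
but costs $12J$ of elastic energy. We show that leg hopping lets the strain
spread over many spacings, which removes almost all of this cost.

In this section $J=1$, $t_1\le1/2$, $t_2\le t^*$ and $N\ge q$. The symbols
$O$ and $o$ refer to $q\to\infty$. They are uniform in $N$, $\Gamma$, the
hoppings, and the set $W$ introduced next.

Let $W$ be a set of spacings with $|W|\equiv L \pmod 2$. Let $H_W=-K_W+\Phi$
be $H$ without the rung hops that change a spacing in $W$. In any state with
definite parities on $W$, the operators $H$ and $H_W$ have the same
expectation. Let $E_W(L)$ be the lowest energy when all spacings in $W$ are
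kinks. Expectations in this section refer to a normalized minimizer
$\phi\ge0$. We will prove that, for $t_2\ge t_*$ and large $q$,
\begin{equation}
E_W(L)\ge\bar E+4|W|,\qquad
\bar E=\begin{cases}E(L),&L\text{ even},\\
\frac12[E(L+1)+E(L-1)],&L\text{ odd}.\end{cases}
\label{eq:kink}
\end{equation}
We repeatedly use the standard identity
\begin{equation}
\mathcal E(f):=\av{f\phi|H_W-E_W|f\phi}
=\tfrac12\sum_{d,d'}K_W(d,d')\phi(d)\phi(d')|f(d)-f(d')|^2 .
\label{eq:GSR}
\end{equation}
We also use the shifts $(S^a\phi)(d)=\phi(d-a)$, $a\in\mathbb Z^N$. They
preserve the kinetic energy, provided that for $\Gamma=\infty$ the shifted
state respects the blockade.

\subsection{Bounds on the spacings}

We first show that, for every $k$,
\begin{equation}
\Pr(d_k<0.6q)\le2e^{-0.3q},\qquad d_k/q\to1\ \text{in probability,
uniformly in }k.
\label{eq:apriori}
\end{equation}
Put $g_n(r)=v_n(r-2)-v_n(r)$. This function is positive, decreasing and at
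most $q^5n^{-4}$. For $r\ge4n+2$ it equals $6q^5r^{-4}[1+O(1/r)]$. Stretching
$d_k$ by two sites lowers the dipolar energy by $G_k^+$, and compressing it by
two sites raises that energy by $G_k^-$, where
\begin{equation}
G_k^+=\sum_{I\ni k}g_{|I|}(r_I+2),\qquad G_k^-=\sum_{I\ni k}g_{|I|}(r_I).
\end{equation}
For equal spacings both are close to $P=6\zeta(3)q$. Let $e_k$ be a unit
vector. At any length $L'$ of the same parity as $L$, the trial states
$S^{\pm2e_k}f\phi$ give
\begin{align}
\av{f^2G_k^+}&\le[E_W(L')-E_W(L'+2)]\av{f^2}+\mathcal E(f),\label{eq:plus}\\
\av{f^2G_k^-}&\ge[E_W(L'-2)-E_W(L')]\av{f^2}-\mathcal E(f).\label{eq:minus}
\end{align}
In the second line, $f$ must vanish for $d_k<6$.

To bound these energy differences, take $L'=L\pm2$. Let $b_n\ge0$ be $v_n$
minus its secant through $r_0=\lfloor nq\rfloor$ and $r_0+1$. The secants add
up to a constant, because $\sum_{|I|=n}r_I=nL'$. Rounding equidistant
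positions to integers of the required parities gives a configuration with
kinks on $W$ and $|r_I-|I|q|\le4$. There $b_n=O(n^{-5})$. Since
$\|K_W\|=O(N)$, we conclude that
\begin{equation}
\sum_I\av{b_{|I|}(r_I)}=O(N).
\label{eq:excess}
\end{equation}
Fix $0<\epsilon<1/2$. At fixed $n$, the value $b_n(r)$ is at least of order
$q^2$ when $|r-nq|\ge\epsilon q$. Hence the expected fraction of such
intervals is $o(1)$. Moreover, for $r\le(1-\epsilon)nq$, every $n$ and large
$q$,
\begin{equation}
b_n(r)=\sum_{y=r}^{r_0-1}[h_n(y)-h_n(r_0)]\ge c\,\epsilon\,n\,g_n(r),
\end{equation}
because the first $n$ terms satisfy $h_n(y)\ge(1+\epsilon)h_n(r_0)$ and
$h_n(y)\ge c\,g_n(r)$. By Eq.~(\ref{eq:excess}), these compressed intervals
contribute only $O(1/\epsilon)$ to $N^{-1}\sum_k\av{G_k^-}$. As $\epsilon$ is
arbitrary,
\begin{equation}
\frac1N\sum_k\av{G_k^+}\ge[1-o(1)]P,\qquad
\frac1N\sum_k\av{G_k^-}\le[1+o(1)]P.
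\end{equation}
Average Eq.~(\ref{eq:plus}) over $k$, with $L'=L-2$ and $f=1$. Average
Eq.~(\ref{eq:minus}) with $L'=L+2$ and $f$ the indicator of $d_k\ge q/2$, for
which $\mathcal E(f)=O(1)$. This gives $E_W(L-2)-E_W(L)\ge[1-o(1)]P$ and
$E_W(L)-E_W(L+2)\le[1+o(1)]P$. At $L'=L$ we therefore have, for each $k$,
\begin{equation}
\pm\av{f^2(G_k^\pm-P)}\le o(q)\av{f^2}+\mathcal E(f).
\label{eq:balance}
\end{equation}

Take the upper sign and $f=\exp\min\{(3q/4-d_k)_+,q\}$. Then
$\mathcal E(f)=O(1)\av{f^2}$. Where $f>1$, the term $I=\{k\}$ alone gives
$G_k^+\ge2.5P$, since $(4/3)^4/\zeta(3)>2.6$. Thus
$2.5(\av{f^2}-1)\le[1+o(1)]\av{f^2}$, so $\av{f^2}\le2$. This proves the first
part of Eq.~(\ref{eq:apriori}).

Call $I$ regular if all its spacings are at least $q/2$. An interval of length
$n$ is irregular with probability at most $2ne^{-0.3q}$. Let
$z_k=[q/\max(d_k,q/2)]^4$. For regular $I$, the number $(|I|q/r_I)^4$ lies
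between the extreme values of $z_l$ on $I$. Up to an error with expectation
$O(1)$, it follows that
\begin{equation}
|G_k^\pm-P-6q(z_k-1)|\le6qY_k,\qquad
Y_k=\sum_{I\ni k,\,|I|\ge2}|I|^{-4}\sum_{l\in I}|z_l-1| .
\end{equation}
In Eq.~(\ref{eq:balance}), use the indicator of $d_k<q$ with the upper sign
and that of $d_k\ge q$ with the lower sign. The sum of the two inequalities is
\begin{equation}
\av{|z_k-1|}\le\av{Y_k}+o(1)\le[\zeta(2)-1]\max_l\av{|z_l-1|}+o(1).
\end{equation}
Since $\zeta(2)<2$, the maximum is $o(1)$. This completes the proof of
Eq.~(\ref{eq:apriori}).

\subsection{Removing kinks}

Consider shifts of bounded size on a bounded number of spacings, with both
bounds independent of $q$. Let $\chi$ be the indicator that all of these
spacings are at least $q/2$, and put $\phi'=\chi\phi$. The shifts of $\phi'$
do not affect the blockade term. The commutator $[K_W,\chi]$ acts only where
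one of these spacings is within two sites of $q/2$. Hence
Eq.~(\ref{eq:apriori}) gives
\begin{equation}
\|\phi'-\phi\|=o(1),\qquad\|(H_W-E_W)\phi'\|=o(1).
\label{eq:quasi}
\end{equation}
For two such shifts with $a\equiv a'\pmod2$, write $a_I=\sum_{l\in I}a_l$ and
define
\begin{align}
\Delta_{aa'}&=\Phi(d+a)-\Phi(d)-\Phi(d+a-a')+\Phi(d-a'),\\
\Delta^0_{aa'}&=\sum_I|I|^{-5}\big[12a_Ia'_I-9(-1)^{r_I}
\mathbf 1(a_I\text{ odd})\big].
\label{eq:D0}
\end{align}
Then
\begin{equation}
|\Delta^0_{aa'}|\le c\|a\|_1\|a'\|_1,\qquad
\|(\Delta_{aa'}-\Delta^0_{aa'})\phi'\|=o(1).
\label{eq:Dapprox}
\end{equation}
Indeed, at most $n\|a\|_1$ intervals of length $n$ contribute. For a regular
interval, insert
$V(r)=q^5[r^{-3}-\frac92r^{-5}\mathbf 1(r\text{ odd})+O(r^{-7})]$. This
produces the bracket in Eq.~(\ref{eq:D0}), up to $O(1/q)$, multiplied by
$(q/r_I)^5$. The last factor is at most $32n^{-5}$ and tends to $n^{-5}$ in
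probability, so dominated convergence applies. The irregular intervals
contribute at most $O(q^5)\sum_nn^{-3}(ne^{-0.3q})^{1/2}=o(1)$ in norm.

Next, we show that $\phi$ is nearly invariant under a leg hop. Use the trial
state
\begin{equation}
\tilde\phi=\Big[\frac1{2R+1}\sum_{|s|\le R}(T_j^{2s}\phi')^2\Big]^{1/2},
\end{equation}
which has the same norm as $\phi'$. By the Cauchy--Schwarz inequality, every
hop has at least as large an expectation in $\tilde\phi$ as in $\phi'$.
Matching the $2R$ terms common to $\tilde\phi^2$ and $(T_j^2\tilde\phi)^2$
also gives
$\av{\tilde\phi|T_j^2|\tilde\phi}\ge\frac{2R}{2R+1}\|\phi'\|^2$.
By Eq.~(\ref{eq:Dapprox}) with $a=a'$, the potential energy rises by at most
$cR^2+o(1)$. Since $H_W\ge E_W$ in this sector,
\begin{equation}
0\le cR^2+2t_2\Big[\av{T_j^2}-\frac{2R}{2R+1}\Big]+o(1).
\end{equation}
For $t_2\ge1$, the choice $R=\lceil t_2^{1/3}\rceil$ yields
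\begin{equation}
\|T_j^2\phi-\phi\|\le c\,t_2^{-1/6}+o(1).
\label{eq:smooth}
\end{equation}

We can now remove kinks. Fix an integer $\ell$. For $w\in W$, let
$\xi_w=2e_k-e_w$ be a random vector. Here $k=w$ with probability $1/2$, and
otherwise $k$ is uniform in $\{w+1,\dots,w+\ell\}$. Every realization has sum
one and is odd only at $w$, while the mean is
$\ell^{-1}(e_{w+1}+\dots+e_{w+\ell})$. To remove $p=1$ kink, take $a=\xi_w$.
To remove $p=2$ kinks at fixed length, take $a=\xi_w-\xi_{w'}$.

Our trial states are the coherent superpositions $A\phi'$ and
$A^\dagger\phi'$, where $A=\mathbb E\,S^a$. We have
\begin{equation}
(H_W-E_W)S^a\phi'=S^a[\Phi(d+a)-\Phi(d)]\phi'+S^a(H_W-E_W)\phi' .
\end{equation}
Let $a'$ be an independent copy of $a$. Use Eq.~(\ref{eq:quasi}), and
substitute $d\to d+a-a'$ in the terms belonging to $A^\dagger$. This gives
\begin{equation}
\Sigma:=\sum_{X=A,A^\dagger}\av{X\phi'|H_W-E_W|X\phi'}
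=\mathbb E\sum_d\phi'(d)\phi'(d+a-a')\Delta_{aa'}(d)+o(1).
\end{equation}
The shift $a-a'$ consists of at most $2\ell$ leg hops, and $\|a\|_1\le6$.
Equations~(\ref{eq:Dapprox}) and (\ref{eq:smooth}) therefore imply
$\Sigma\le\mathbb E\av{\Delta^0_{aa'}}+c\,\ell\,t_2^{-1/6}+o(1)$.

Because $a$ and $a'$ are independent, the elastic term in Eq.~(\ref{eq:D0})
involves only the mean shift:
\begin{equation}
12\sum_I|I|^{-5}(\mathbb Ea_I)^2\le12\zeta(3)\|\mathbb Ea\|_2^2
\le48\zeta(3)/\ell .
\end{equation}
In the parity term, each removed kink contributes $-9$ through $I=\{w\}$. For
$n\ge2$, at most $pn$ intervals of length $n$ have odd $a_I$. Thus
\begin{equation}
\Sigma\le-9[2-\zeta(4)]\,p+\frac{48\zeta(3)}{\ell}
+c\,\ell\,t_2^{-1/6}+o(1).
\end{equation}
Since $9[2-\zeta(4)]>8.25$, we obtain $\Sigma\le-8p$ by choosing first $\ell$,
then $t_*$, and then $q_0$ large enough.

The operator $A$ is normal and has norm at most one. The two trial states
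therefore have the same nonzero norm, which is at most one. For $p=2$, the
variational principle gives $E_W(L)\ge E_{W\setminus\{w,w'\}}(L)+8$. For
$W=\{w\}$, it gives $2E_W(L)\ge E(L+1)+E(L-1)+8$. Induction on $|W|$ proves
Eq.~(\ref{eq:kink}).

\section{String order}

\subsection{Pair defect liquid}

We prove Theorem~1 by a Peierls argument in imaginary time, a method that goes
back to Ginibre \cite{Ginibre1969}. As in the quantum Peierls condition of
Ref.~\cite{Yin2026}, the input is an energy bound on a subspace. Here that
input is Eq.~(\ref{eq:kink}), with a cost $\kappa=4J$ per kink. We need no
further information about the gapless modes.

Let $L$ be even and let $\Omega$ be a configuration without kinks. The state
$e^{-\beta(H-E)}\Omega$ tends to $\av{\psi|\Omega}\psi$ as $\beta\to\infty$.
Expand its squared norm in powers of $t_1$, on the time interval
$[-\beta,\beta]$. All terms are nonnegative, so they define a probability
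distribution of histories. Each rung hop reverses the parities of two adjacent
spacings. The world lines of the kinks therefore form disjoint closed loops,
made of segments in the time direction joined by rung hops.

Fix a loop $\gamma$ with $m$ hops at times $\tau_1<\dots<\tau_m$ and total
segment length $|\gamma|$. Between two consecutive hop times, it occupies a
fixed set $W$ of even size. The sum over all histories containing $\gamma$
evolves this time interval with $H_W$, in the sector with kinks on $W$. A rung
hop of a given particle has norm at most $2t_1$. By Eq.~(\ref{eq:kink}), the
probability density of $\gamma$ is at most
\begin{equation}
(2t_1)^me^{-\kappa|\gamma|}\;
\frac{\|e^{-(\beta+\tau_1)(H-E)}\Omega\|\,\|e^{-(\beta-\tau_m)(H-E)}\Omega\|}
{\|e^{-\beta(H-E)}\Omega\|^2}.
\end{equation}
At fixed $N$, the fraction is bounded and tends to one. By dominated
convergence we may drop it from the convergent sums below.

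Consider loops that cross time zero at a given spacing. Their number of hops
$m$ is even, since $N$ is even. Follow such a loop, starting forward in time.
There are at most $2^{m-1}$ sequences of spatial steps. Let $s$ be the length
of the segment through time zero, and let $s_1,\dots,s_{m-1}$ be the signed
lengths of the other segments. Then $s=-\sum_ls_l>0$. The position of time
zero within its segment gives a factor $s$, and $se^{-\kappa s}\le1/e\kappa$.
The total weight is at most
\begin{equation}
2^{m-1}(2t_1)^m\int_{s>0}se^{-\kappa s}\prod_{l=1}^{m-1}e^{-\kappa|s_l|}ds_l
\le\frac{2^{m-1}(2t_1)^m}{2e\kappa}\Big(\frac2\kappa\Big)^{m-1}
=\frac{\theta^m}{8e}.
\end{equation}

If $\sigma_j\ne\sigma_k$, some loop crosses time zero an odd number of times
between the particles $j$ and $k$. It must then also cross outside this arc.
A loop with $m$ hops can do both only if it crosses within $m/2$ spacings of
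an end of the arc, which leaves at most $m$ choices. Hence
\begin{equation}
\Pr(\sigma_j\ne\sigma_k)\le\sum_{m=2,4,\dots}\frac{m\theta^m}{8e}
=\frac{\theta^2}{4e(1-\theta^2)^2},
\end{equation}
which is Eq.~(\ref{eq:LRO}).

For odd $L$, let $\Omega$ have exactly one kink. Each history in
$\av{\Omega|e^{-\beta(H-\bar E)}|\Omega}$ then contains one open line, which
occupies an odd number of spacings at every time. Its weight is again at most
$(2t_1)^me^{-\kappa|\gamma|}$, and its $m+1$ signed segment lengths add up to
$\beta$. For $0\le\eta<\kappa$, distribute a factor $e^{\eta\beta}$ over the
segments and integrate over $m$ of their lengths:
\begin{equation}
e^{\eta\beta}\av{\Omega|e^{-\beta(H-\bar E)}|\Omega}
\le\sum_{m\ge0}\Big(4t_1\frac{2\kappa}{\kappa^2-\eta^2}\Big)^m .
\end{equation}
The sum is finite for $\eta<\kappa\sqrt{1-\theta}$. Since
$\av{\Omega|\psi}>0$, letting $\beta\to\infty$ proves Eq.~(\ref{eq:gap}).

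For the soft modes we modify the twist of Lieb, Schultz and Mattis
\cite{Lieb1961,Yamanaka1997}. Let $f=\exp(\ii\pi m\sum_jx_j/L)$ for even $m$,
and multiply this expression by $M$ for odd $m$. The relabeling
$x_j\to x_{j+1}$ multiplies the exponential by $(-1)^m$ and reverses $M$.
Thus $f$ is a function of the unlabeled configuration. Translation by one site
multiplies it by $e^{\ii m\pi(1+\rho)}$. A hop changes $f$ by at most
$2/N+2\pi|m|/L$, so Eq.~(\ref{eq:GSR}) gives
$\mathcal E(f)\le c\,t_2(1+m^2)/N$. String order ensures
$\av{|f|^2}\ge0.09$. The variational principle at fixed momentum completes the
proof of Theorem~1.

For irrational $\rho$ all these momenta are distinct, so the ordered phase is
gapless. Even $m$ gives the usual multiples of $2\pi\rho$. The modes with odd
$m$ are a consequence of the string order.

\subsection{Single defect liquid}

Let $\nabla_j$ be the forward difference in $x_j$. In this subsection $e_j$
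denotes a unit vector in the space of positions. A positive function $\psi$ on
$\mathbb Z^N$ is called totally positive (MTP$_2$) if
$D_{jk}=\nabla_j\nabla_k\log\psi\ge0$ for all $j\ne k$. We use the same name
for pointwise limits of such functions. In an MTP$_2$ distribution, increasing
functions are positively correlated \cite{FKG1971}, and marginals are again
MTP$_2$ \cite{Karlin1980}. Ground states are known to inherit this property
from a totally positive heat kernel \cite{Wang2026}. For $t_2>0$ the heat
kernel is not totally positive at short times, so we use a maximum principle.

\medskip\noindent\textbf{Lemma.}
\emph{Let $\Phi$ be any potential on $\mathbb Z^N$ that is bounded below, with
$|\nabla_j\Phi|\le F$ and $\nabla_j\nabla_k\Phi\le0$ for $j\ne k$. If
$8Ft_2\le3t_1^2$, then $\Psi=e^{-\tau(\Phi-K)}1$ is MTP$_2$ for all
$\tau\ge0$.}
\medskip

To prove this, assume first that $t_2>0$ and set $\Lambda=t_1/2t_2$. For
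$e=\pm e_j$, define
\begin{equation}
\alpha(x)=\frac{\Psi(x+e)}{\Psi(x)},\qquad\alpha_m=\alpha(x+me),\qquad
U(x)=\Lambda-\alpha_0+\alpha_1 .
\end{equation}
At $\tau=0$, all $U$ and all $D_{jk}$ are nonnegative. We show that, as long
as this holds, any of them that vanishes has a nonnegative derivative.

Let $y$ run over all hops, with amplitudes $t_y$, and let $\nabla_e$ be the
difference in direction $e$. The equation $\partial_\tau\Psi=(K-\Phi)\Psi$
gives
\begin{align}
\partial_\tau U(x)={}&\alpha_0\nabla_e\Phi(x)-\alpha_1\nabla_e\Phi(x+e)
\nonumber\\
&+\sum_y\frac{t_y}{\Psi(x+e)}\Big\{\Psi(x+e+y)[U(x+y)-U(x)]
+\Psi(x+y)[\alpha(x+y)-\alpha_0]^2\Big\}.
\end{align}
Suppose $U(x)=0$, and write $U'=U(x+e)$. Keeping the term $y=e$ and the square
in the term $y=2e$, we find
\begin{equation}
\partial_\tau U\ge-F(\Lambda+2\alpha_1)+t_1\Lambda^2
+\alpha_1\big[t_1U'+t_2(2\Lambda-U')^2\big].
\end{equation}
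The bracket equals $t_2[(U'-\Lambda)^2+3\Lambda^2]\ge\frac32t_1\Lambda$. The
hypothesis says that $t_1\Lambda\ge4F/3$, so $\partial_\tau U\ge0$.

Now suppose $D_{jk}(x)=0$. With $w_y(x)=\Psi(x+y)/\Psi(x)$,
\begin{equation}
\partial_\tau D_{jk}=-\nabla_j\nabla_k\Phi+\sum_yt_y\nabla_j\nabla_kw_y .
\end{equation}
If $y$ moves a third particle, then
\begin{equation}
w_y\nabla_j\nabla_kw_y=(\nabla_jw_y)(\nabla_kw_y)
+w_y(x+e_j)w_y(x+e_k)\big[e^{D_{jk}(x+y)}-1\big].
\end{equation}
This is nonnegative, since both first differences have the sign of the hop.
For the hops of particle $j$, take $e=e_j$ and
$\varrho_m=\Psi(x+me_j+e_k)/\Psi(x+me_j)$. This sequence is nondecreasing, and
$\varrho_0=\varrho_1$. The two forward hops contribute
\begin{equation}
\frac{\alpha_1}{\varrho_0}\Big\{t_2\alpha_2(\varrho_3-\varrho_2)
+\big[t_1-t_2(\alpha_0-\alpha_2)\big](\varrho_2-\varrho_1)\Big\}.
\end{equation}
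The bracket equals $t_2(U+U')\ge0$. The backward hops follow by the reflection
$x\to-x$, and particle $k$ is treated in the same way. For $t_2=0$ the bracket
is $t_1$, and $U$ is not needed.

Finally, the Feynman--Kac formula gives $|\nabla_j\log\Psi|\le F\tau$. All
ratios above are therefore bounded, uniformly in $x$, on any finite time
interval. Let $\delta(\tau)$ be the supremum of the negative parts of all $U$
and $D_{jk}$. The same formulas show that any of them that is negative has
derivative at least $-C'\delta(\tau)$, with $C'$ independent of $x$. Hence
$\delta(\tau)\le C'\int_0^\tau\delta$. Gr\"onwall's inequality gives
$\delta=0$, which proves the lemma.

The potential in Eq.~(\ref{eq:Hlab}) has $\nabla_j\nabla_k\Phi<0$ by strict
convexity, and $|\nabla_j\Phi|\le\Gamma+\zeta(4)C/2$. Under the hypotheses of
Theorem~2 the lemma applies with $F=\Gamma+C$, which leaves room for small
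perturbations. Letting $\tau\to\infty$ shows that $\psi$ is MTP$_2$. The hard
blockade at $t_2=0$ follows by letting $\Gamma\to\infty$ at fixed $N$.

The rest of the proof adapts the idea that the ground states of a convex model
are ordered by their mean displacement \cite{Aubry1983,Sheffield2005}. String
order would produce two states with the same mean displacement and opposite
$M$, and we show that this is impossible.

\emph{String order bounds the fluctuations.}
Suppose that $\av{M^2}$ stays above a positive constant along a subsequence.
The marginal of $\psi^2$ on $(x_0,x_n)$ is MTP$_2$ and translation invariant,
so $X_n=x_n-x_0$ has a log-concave distribution. Its mean is $nL/N$. Its first
absolute moment stays bounded as $N\to\infty$, because $\av\Phi=O(N)$ and
$v_1$ grows linearly at negative arguments. For a log-concave distribution,
this bounds all moments. Along a further subsequence, the spacings converge
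with all moments to a stationary sequence.

Let $M_n=n^{-1}\sum_{j=1}^n\sigma_j$. Since $\av{M_n^2}\ge\av{M^2}$, the
spectral measure of the limiting sequence $\av{\sigma_0\sigma_n}$ has an atom
$m_0^2>0$ at zero. Averages of $\av{\sigma_0\sigma_n}$ over long intervals of
$n$ tend to $m_0^2$, uniformly in the position of the interval. The values of
$n$ with $\av{\sigma_0\sigma_n}\ge m_0^2/2$ therefore occur at bounded
distances from each other. We also have
\begin{equation}
|\av{\sigma_0\sigma_n}|=|\av{(-1)^{X_n}}|\le\max_r\Pr(X_n=r)
\le c\,(\Var X_n)^{-1/2}.
\end{equation}
The first inequality holds for every unimodal distribution, and the second for
every log-concave one \cite{Bobkov2022}. Standard deviations are subadditive,
so $\sup_n\Var X_n<\infty$.

A stationary sequence whose partial sums are bounded in $L^2$ is the
difference sequence of a stationary $L^2$ sequence \cite{Aizenman2001}. Thus
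$d_j-q=y_{j+1}-y_j$. After subtracting the shift-invariant part of $y$, the
mean ergodic theorem gives
\begin{equation}
\epsilon_n:=\Big\|\frac1n\sum_{j=1}^ny_j\Big\|_2\to0 .
\label{eq:ergodic}
\end{equation}
By log-concavity, $\|X_n-nq\|_4$ is also bounded in $n$.

\emph{A variational inequality.}
We now work on $\ell^2(\mathbb Z^N)$, including the center of mass.
Equation~(\ref{eq:GSR}) holds there too, and shows that $H\ge E$. Let
$u_j=x_j-jq-\varphi$, with $\varphi$ real. Divide $\{1,\dots,n\}$ into blocks
$B$ of $\ell$ particles. Fix $R\ge1$, and replace each $x_j$ by the nearest
integer for which $|u_j|\le R$. Denote the resulting block averages of $u_j$
and $\sigma_j$ by $\tilde u_B$ and $\tilde M_B$. Both
$2\tilde u_B\pm\tilde M_B$ are increasing functions of $x$. Every MTP$_2$
distribution therefore satisfies
\begin{equation}
\Var\tilde M_B\le4\Var\tilde u_B ,
\label{eq:newman}
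\end{equation}
a case of Newman's covariance inequality \cite{Newman1980}. We extend this to
all states. There is a $\lambda>0$, depending on $\ell$ and $R$ but not on
$n$, $N$ or $\varphi$, such that every mixed state $\omega$ with
$\omega(|x_0|)<\infty$ obeys
\begin{equation}
\lambda\sum_B\big[\Var_\omega\tilde M_B-4\,\omega(\tilde u_B^2)\big]
\le\omega(H)-E .
\label{eq:varineq}
\end{equation}

To see this, take $\mu_B\in[-1,1]$ and a small $\varepsilon>0$, and consider
\begin{equation}
H_\mu=H+\varepsilon|x_0|
+\lambda\sum_B\big[4\tilde u_B^2-(\tilde M_B-\mu_B)^2\big].
\end{equation}
The mixed differences of the added terms vanish unless $j,k$ lie in one block
and $|u_j|,|u_k|\le R+1$. There, strict convexity bounds
$-\nabla_j\nabla_k\Phi$ away from zero. For small $\lambda$ the lemma still
applies, so the unique ground state of $H_\mu$ is MTP$_2$. This state depends
continuously on $\mu$. By Brouwer's theorem, we can choose $\mu$ so that
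$\tilde M_B$ has mean $\mu_B$ in it for every $B$.
Equation~(\ref{eq:newman}) then gives $H_\mu\ge E$. Evaluate this in $\omega$,
use $\omega((\tilde M_B-\mu_B)^2)\ge\Var_\omega\tilde M_B$, and let
$\varepsilon\to0$. This proves Eq.~(\ref{eq:varineq}).

\emph{Two states of opposite order.}
Fix $0<\delta<m_0/8$. Let $\bar u=n^{-1}\sum_{j=1}^nu_j$ and
\begin{equation}
f=(1-|\bar u|/\delta)_+\,(M_n-m_0/2)_+ .
\end{equation}
Summing over global translations gives
$\int_0^2\|f\psi\|^2d\varphi=\frac23\delta\av{(|M_n|-m_0/2)_+^2}$. Since
$\lim_N\av{M_n^2}\ge m_0^2$, for large $N$ we can choose $\varphi$ with
$\|f\psi\|^2\ge\delta m_0^2/13$. Let $\omega_+$ be the normalized state
$f\psi$. Below, $C_\delta$ denotes constants independent of $n$, $N$, $\ell$
and $R$.

Only $n$ particles affect $f$, each by at most $c/\delta n$ per hop. Hence
$\omega_+(H)-E\le C_\delta/n$. In $\omega_+$ we have $|\bar u|\le\delta$ and
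$M_n\ge m_0/2$. The distribution of the spacings is at most $C_\delta$ times
that of the ground state.

Because $q$ is not a ratio of two odd integers, there are integers $s>0$ and
$p$ with $s+p$ odd and $|sq-p|\le\delta$. For irrational $q$, this follows
because the multiples of $q+1$ are dense modulo two. Let $\omega_-$ be the
image of $\omega_+$ under the symmetry $x_j\to x_{j+s}-p$. This map sends
$\sigma_j$ to $-\sigma_{j+s}$ and $u_j$ to $u_{j+s}+sq-p$. Thus
$M_n\le-m_0/2+2s/n$ in $\omega_-$.

Let $N\to\infty$. By Eq.~(\ref{eq:ergodic}), in both states every block
average of $u_j$ has $L^2$ norm at most
$2\delta+C_\delta(\epsilon_\ell+\epsilon_n)$. Moreover
$\|u_j\|_4\le C_\delta$, so the truncation at $R$ changes the block averages
by at most $C_\delta/R$ in $L^2$. For $\omega=(\omega_++\omega_-)/2$,
\begin{equation}
\frac\ell n\sum_B\Var_\omega\tilde M_B\ge
\frac14\Big(\frac\ell n\sum_B[\omega_+(\tilde M_B)-\omega_-(\tilde M_B)]\Big)^2 .
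\end{equation}
Divide Eq.~(\ref{eq:varineq}) by $\lambda n/\ell$. Let $n\to\infty$, and then
$\ell,R\to\infty$. The result is $m_0^2/4\le16\delta^2$, which contradicts the
choice of $\delta$. This proves Theorem~2.

\section{Experimental signatures}

The operator (\ref{eq:string}) depends only on site occupations. It can
therefore be evaluated from site-resolved images, as other string correlations
have been \cite{Endres2011,Hilker2017}. In terms of the dipolar energy
$V_1=C/8$ at one lattice spacing, the relevant scale is $J=8V_1\rho^5$.

The soft modes suggest that the liquids also differ in a local observable. We
can confirm this in the free-fermion limits used in Ref.~\cite{Weimer2014}.
There $d_j=q_c+p\nu_j$, where $q_c\ge7$ is odd and the $\nu_j$ are the
occupation numbers of an infinite Fermi sea with filling $0<\nu<1$. Single
defects have $|p|=1$ and pairs have $|p|=2$. The structure factor of a window
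of $R$ sites is
\begin{equation}
\mathcal S_R(Q)=\frac1R\Big\langle\Big|\sum_{l=1}^Re^{\ii Ql}\hat n_l\Big|^2
\Big\rangle=\rho\sum_{n\in\mathbb Z}
\big\langle e^{\ii QX_n}(1-|X_n|/R)_+\big\rangle .
\end{equation}
Since $\Var X_n=O(\log|n|)$, replacing $|X_n|$ by $|n|/\rho$ in the last
factor causes a total error $O(\sqrt{\log R})$. For $|\lambda|<\pi$, the
Fisher--Hartwig theorem \cite{Basor1978,Deift2011} states that
\begin{equation}
\big\langle e^{\ii\lambda(\nu_1+\dots+\nu_n)}\big\rangle
=A(\lambda,\nu)\,e^{\ii\lambda\nu n}n^{-\lambda^2/2\pi^2}[1+o(1)],\qquad
A(\lambda,\nu)>0 .
\end{equation}
At $Q=2\pi\rho$, take $\lambda=2\pi\rho p$. At $Q=\pi(1-\rho)$ and $|p|=2$,
use $e^{\ii\pi X_n}=(-1)^n$ and take $\lambda=-\pi\rho p$. In these cases the
oscillating factors cancel. At $Q=\pi(1-\rho)$ and $|p|=1$, take $\lambda=pQ$
and bound the sum by absolute values. We obtain
\begin{equation}
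\begin{array}{c|cc}
 & \mathcal S_R(2\pi\rho) & \mathcal S_R(\pi\pm\pi\rho)\\ \hline
\text{FS1} & \propto R^{1-2\rho^2} & O\big(R^{1-(1-\rho)^2/2}\big)\\
\text{FS2} & \propto R^{1-8\rho^2} & \propto R^{1-2\rho^2}
\end{array}
\end{equation}
Both liquids show the exponent $2\rho^2$, in agreement with
Ref.~\cite{Weimer2014}, but at different wave numbers. The peak of FS2 is the
lattice counterpart of the zigzag modulation of Ref.~\cite{Ruhman2012}. In
these limits, density correlations are therefore enough to distinguish the two
liquids, contrary to the conclusion of Ref.~\cite{Weimer2014}.

\section{Conclusions}

We have proved that leg hopping generates true long-range string order in the
dipolar triangular ladder, at every sufficiently low density. The order comes
with a gap for single defects and with soft modes at odd multiples of
$\pi(1+\rho)$. At every sufficiently low irrational density, it is switched on
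by increasing $t_2$ at fixed $t_1<0.4J$. For a soft blockade, the ordered and
the disordered phase both occupy open sets of hoppings.

Several questions remain open. For the hard blockade, we exclude order only at
$t_2=0$, and the region covered for a soft blockade is narrow. We have not
evaluated $t_*$ or $q_0$, so Theorem~1 does not certify a particular filling
such as $1/7$. The theorems also do not determine the correlation exponents,
exclude coexistence of two ordered states of different density, or fix the
universality class of the transition. Heuristically, at large $t_2$ the
$\sigma_j$ form an Ising chain with coupling $9J/4$ and transverse field
$2t_1$. This would put the transition near $t_1=9J/8$, within a factor of
three of the range proved here.

\end{document}
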